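\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\title{A Short Proof of Murray's Counterexamples to the Unit Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murray's whole family of counterexamples to the unit conjecture, in every
prime characteristic, is derived by hand from one factorization of a central
element of the integral group ring into two factors of eight terms each.
\end{abstract}

\maketitle

\section{Background}

A unit of a group ring is called trivial if it is a scalar times a group
element. The unit conjecture, which goes back to Higman and is usually named
after Kaplansky, predicted that a torsion-free group has no other units over
a field. Gardam \cite{Gar21} refuted it in 2021, using the field
$\mathbb{F}_2$ and the torsion-free group
\begin{displaymath}
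P=\langle\, a,b \mid b^{-1}a^2b=a^{-2},\ a^{-1}b^2a=b^{-2}\,\rangle .
\end{displaymath}

We assume only the standard description of this group, for which see
\cite{Gar21}. The elements $x=a^2$, $y=b^2$, $z=(ab)^2$ are a basis of a free
abelian normal subgroup with coset representatives $1,a,b,ab$. Conjugation by
each of $a$, $b$, $ab$ fixes its own square and inverts the other two of
$x,y,z$.

This has three immediate consequences. First, the four products
$a^{\pm1}b^{\pm1}$ lie in $\langle x,y\rangle ab$, so each has square $z$.
In other words,
\begin{equation}\label{eq:swap}
a^ib^j=z\,b^{-j}a^{-i}\qquad (i,j=\pm1).
\end{equation}
Second, for any integers $l,m,n$, the substitution
\begin{equation}\label{eq:endo}
a\mapsto z^ma,\qquad b\mapsto x^lz^nb
\end{equation}
is an endomorphism of $P$ fixing $x$ and $y$, because the two images have
squares $x$ and $y$ and each inverts the square of the other. Third, over any
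commutative coefficient ring, the element
\begin{displaymath}
D=z-2+z^{-1}=z^{-1}(1-z)^2
\end{displaymath}
is central, and it can be cancelled from equations because $z$ has infinite
order.

Soon after Gardam's discovery, Murray \cite[Theorem 3]{Mur21} reached all
prime characteristics with the following result, which is the subject of this
note.

\begin{thm}[Murray]\label{thm:murray}
For every prime $d$ and all integers $t,w$, the Laurent polynomials
\begin{displaymath}
\begin{array}{rl}
h &= \left(1-z^{1-2t}\right)^{d-2} \\
p &= (1+x)(1+y)(z^t+z^{1-t})h \\
q &= z^w\left[(1+x)(x^{-1}+y^{-1})+(1+y^{-1})(1+z^{2t-1})\right]h \\
r &= z^w\left[(1+y^{-1})(x+y)z^t+(1+x)(z^t+z^{1-t})\right]h \\
s &= z^{2t-1} + (4+x+x^{-1}+y+y^{-1})h
\end{array}
\end{displaymath}
define a non-trivial unit $p+qa+rb+sab$ of $\mathbb{F}_d[P]$.
\end{thm}

Murray's proof takes the shape of the inverse from Gardam, expands the product
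into a system of quadratic equations in seven unknown Laurent polynomials, and
finds a solution by elimination. Passman \cite{Pas21} showed that the
parameters $t$ and $w$ come from endomorphisms of $P$, and we use his idea
below. Bartholdi \cite{Bar23} explained the shape of the inverse by showing
that a translate of the unit is twisted unitary; the unitarity itself still
rests on multiplying out.

Non-trivial units are now also known over $\mathbb{C}$, by Gardam
\cite{Gar23}, and over $\mathbb{Z}$, by O'Neill and Astra \cite{OA26}. The work
closest to ours is the short treatment of the integral case by Bartholdi and
Mikhailov \cite{BM26}. They build, in several stages, an element $\xi$ with 183
terms that divides $y^{-4}+y^{-3}+\dots+y^4$, and choose an automorphism
$\tau$ for which the denominator of $\tau(\xi)\xi^{-1}$ cancels. The result is
a unit with 1087 terms that stays non-trivial in every characteristic. Their
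paper does not treat the elements of Theorem~\ref{thm:murray}.

The device of a cancelling denominator is thus due to \cite{BM26} and, by the
account given there, to \cite{OA26}. What this note adds is that Murray's
units arise in the same way, from a divisor of $D$ with only eight terms. The
divisor can be written down at once and checked by multiplying binomials. No
system of equations has to be solved, and the unit is never multiplied out
against its inverse.

\section{New Results}

Everything rests on the following identity, in which the characteristic plays
no part.

\begin{thm}\label{thm:factor}
In $\mathbb{Z}[P]$, put
\begin{displaymath}
\begin{array}{rl}
T &= a+a^{-1}+b+b^{-1} \\
V &= 1+z+ab+a^{-1}b^{-1} \\
W &= 1+z^{-1}+ba^{-1}+b^{-1}a.
\end{array}
\end{displaymath}
Then $F=V-T$ and $G=W+T$ satisfy $FG=GF=D$.
\end{thm}

To prove it, write $T=A+B$, $V=1+z+C$ and $W=1+z^{-1}+E$, where
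\begin{align*}
A&=a+a^{-1}, & C&=ab+a^{-1}b^{-1}=z(ba+b^{-1}a^{-1}),\\
B&=b+b^{-1}, & E&=ba^{-1}+b^{-1}a=z^{-1}(ab^{-1}+a^{-1}b).
\end{align*}
The second forms of $C$ and $E$ come from \eqref{eq:swap}, and they show that
$AB=C+zE$ and $BA=z^{-1}C+E=z^{-1}AB$. Note that $z$ commutes with $C$ and
$E$, and is inverted when it moves past $A$ or $B$. Multiplying binomials,
with the second forms used in the last line, we find
\begin{equation}\label{eq:binomials}
\begin{aligned}
CE&=x+x^{-1}+y+y^{-1},\\
CB=BE&=a+a^{-1}+y^{-1}a+ya^{-1}=(1+y^{-1})(x+y)\,a^{-1},\\
CA=AE&=z(b+b^{-1}+x^{-1}b+xb^{-1})=(1+x)(x^{-1}+y^{-1})\,zb.
\end{aligned}
\end{equation}
Thus $A^2+B^2=4+CE$ and $CT=TE$, and therefore
\begin{align*}
VT&=(1+z)T+CT=T(1+z^{-1})+TE=TW,\\
VW&=(D+4)+CE+(C+zE)+(z^{-1}C+E)=D+T^2.
\end{align*}
Hence $FG=(VW-T^2)+(VT-TW)=D$. The ring automorphism $a\mapsto -b$,
$b\mapsto -a^{-1}$ negates $T$, inverts $z$ and exchanges $C$ with $E$. It
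therefore exchanges $F$ with $G$ and fixes $D$, so $GF=D$ as well. This proves
Theorem~\ref{thm:factor}.

\medskip

Now pass to $\mathbb{F}_d[P]$ and put $h_0=(1-z)^{d-2}$. Since
$(1-z)^d=1-z^d$, we have
\begin{equation}\label{eq:frobenius}
1-z^d=Dzh_0.
\end{equation}
Let $\varphi$ be the endomorphism $a\mapsto z^da$, $b\mapsto z^db$. It
multiplies each of the letters $a^{\pm1},b^{\pm1}$ on the left by $z^d$, so it
fixes every product of two letters. Thus it fixes $V$, $W$, $D$ and sends $T$
to $z^dT$. By \eqref{eq:frobenius},
\begin{displaymath}
\varphi(F)=F+Dzh_0T,\qquad \varphi(G)=G-Dzh_0T.
\end{displaymath}
It follows that the elements
\begin{displaymath}
v=z^{-1}+h_0TG,\qquad v'=z-Fh_0T
\end{displaymath}
satisfy $Dv=z^{-1}\varphi(F)G$ and, since $zTz=T$, also $Dv'=F\varphi(G)z$.
Both of their products now collapse:
\begin{displaymath}
D^2vv'=z^{-1}\varphi(F)\,GF\,\varphi(G)z=D^2,\qquad
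D^2v'v=F\,\varphi(GF)\,G=D^2.
\end{displaymath}
Cancelling $D^2$ shows that $v$ is a unit with inverse $v'$.

\medskip

It remains to recognize Murray's formulas in $v$, and the products needed for
this are already at hand. We have
\begin{displaymath}
TG=T^2+VT=(1+z^{-1})AB+\bigl(CA+(1+z)B\bigr)+\bigl(CB+(1+z)A\bigr)+(4+CE).
\end{displaymath}
Inserting \eqref{eq:binomials}, $A=(1+x)a^{-1}$ and $B=(1+y^{-1})b$ turns these
four summands into
\begin{displaymath}
TG=p_0\cdot x^{-1}z^{-1}ab+q_0\cdot zb+r_0\cdot a^{-1}+s_0,
\end{displaymath}
where
\begin{displaymath}
\begin{array}{rl}
p_0 &= (1+x)(1+y)(1+z) \\
q_0 &= (1+x)(x^{-1}+y^{-1})+(1+y^{-1})(1+z^{-1}) \\
r_0 &= (1+y^{-1})(x+y)+(1+x)(1+z) \\
s_0 &= 4+x+x^{-1}+y+y^{-1}.
\end{array}
\end{displaymath}
As in \cite{Pas21}, the parameters enter through an endomorphism. Using
\eqref{eq:endo}, define
\begin{displaymath}
\sigma(a)=z^{w+t}a,\qquad \sigma(b)=xz^{w+2t}b.
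\end{displaymath}
Then $\sigma$ fixes $x$ and $y$, and $\sigma(ab)=xz^{-t}ab$, so
$\sigma(z)=z^{1-2t}$ and $\sigma(h_0)=h$. With $bab=z^{-1}a^{-1}$ we get
\begin{displaymath}
\sigma(x^{-1}z^{-1}ab)\,ab=z^t,\qquad
\sigma(zb)\,ab=z^wa,\qquad
\sigma(a^{-1})\,ab=z^{w+t}b.
\end{displaymath}
Consequently the unit $\sigma(v)\,ab$ equals
\begin{displaymath}
z^t\sigma(p_0)h+z^w\sigma(q_0)h\,a+z^{w+t}\sigma(r_0)h\,b
+\left(z^{2t-1}+s_0h\right)ab,
\end{displaymath}
which is $p+qa+rb+sab$, term by term. Since $1-2t\neq0$, the coefficient $p$ is
$(1+x)(1+y)$ times a non-zero Laurent polynomial in $z$. The unit therefore
involves at least four group elements and is non-trivial. This completes the
proof of Theorem~\ref{thm:murray}.

\medskip

Primality of $d$ served only to supply a solution $h_0$ of
\eqref{eq:frobenius}. For every integer $d\geq2$ we have
\begin{displaymath}
(1-z)^2\left(1+2z+\dots+(d-1)z^{d-2}\right)=1-dz^{d-1}+(d-1)z^d,
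\end{displaymath}
so the second factor on the left is a solution over any ring in which $d=0$.
For this choice $(1+z)h_0$ has constant term $1$, so the argument for
non-triviality also applies. The same proof thus gives a more general
statement. Taking $d$ prime and $R=\mathbb{F}_d$ returns
Theorem~\ref{thm:murray}, and taking $d$ to be a multiple of a prime
characteristic returns the three-parameter family noted in \cite{Pas21}.

\begin{thm}
Let $d\geq2$, $t$, $w$ be integers, and let $R$ be a non-zero commutative ring
in which $d=0$. Put
\begin{displaymath}
h_0=1+2z+\dots+(d-1)z^{d-2},\qquad h=h_0\left(z^{1-2t}\right),
\end{displaymath}
and form $p,q,r,s$ from this $h$ as in Theorem~\ref{thm:murray}. With $T$, $F$,
$G$ and $\sigma$ as above,
\begin{displaymath}
p+qa+rb+sab=\sigma\left(z^{-1}+h_0TG\right)ab
\end{displaymath}
is a non-trivial unit of $R[P]$, and its inverse is
$(ab)^{-1}\sigma\left(z-Fh_0T\right)$.
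\end{thm}

\end{document}
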